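\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\Zp}{\bZ_p}
\newcommand{\Qp}{\bQ_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ind}{\mathrm{ind}\>}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\br}[1]{\overline{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Reduction mod $p$ of semi-stable representations via Gauss valuations of periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    We give a short proof of the theorem of Chitrao and Ghate that, for $p \geq 5$, the semi-stable representation $V_{k, \cL}$ has reduction $\ind \omega_2^{k - 1}$ when $k \in [p + 5, 2p] \cup [2p + 6, 3p + 1]$ and $v_p(\cL) < 1 - k/2$. The action of inertia is read off from the leading term of a period, with no use of the local Langlands correspondences or of Kisin modules. The same proof covers every weight $k \geq 3$ with $k \not\equiv 1 \bmod p + 1$.
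\end{abstract}

\section{Introduction}

Throughout, $p \geq 5$ is a prime and $E/\Qp$ is a finite extension with $\sqrt{p} \in E$. Given $k \geq 3$ and $\cL \in E$, we put $r = k - 2$ and write $V_{k, \cL}$ for the irreducible two-dimensional semi-stable representation of $G = \mathrm{Gal}(\br{\bQ}_p/\Qp)$ whose Hodge-Tate weights are $0, k - 1$ and whose $\cL$-invariant is $\cL$. Its semi-simplified reduction over $\Fpbar$ is denoted by $\br{V}_{k, \cL}$. This reduction is known for all $\cL$ when $k \leq p + 1$, by work of Breuil-M\'ezard \cite{BM02}, Guerberoff-Park \cite{GP19} and Chitrao-Ghate \cite{CG23}.

For larger weights, Bergdall-Levin-Liu \cite{BLL23} proved that $\br{V}_{k, \cL} \simeq \ind \omega_2^{r + 1}$ if $v_p(\cL) < 1 - r/2 - v_p(r!)$, by descending a Breuil module to an explicit Kisin module. Chitrao-Ghate \cite[Theorem 1.1]{CG26} reached the same conclusion for $v_p(\cL) < -r/2$ when $r \in [p + 3, 2p - 2] \cup [2p + 4, 3p - 1]$. They work with the Banach space attached to $V_{k, \cL}$ by the $p$-adic local Langlands correspondence, and rule out the sub-quotients of its reduction one at a time.

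The purpose of this note is to give a simpler proof of the theorem of \cite{CG26}. The proof treats all weights alike, so we state the result in the generality in which it comes out. Put
\[
    c_r = \max_{1 \leq i \leq r} \left( \frac{p - 1}{2p}\, i + v_p(i) \right).
\]

\begin{theorem}\label{Intro theorem}
    Suppose that $p \geq 5$, $r \geq 1$ and $p + 1 \nmid r + 1$. If $v_p(\cL) \leq -c_r$, and in particular if $v_p(\cL) \leq -r/2$, then $\br{V}_{k, \cL} \simeq \ind \omega_2^{r + 1}$.
\end{theorem}

\noindent Here $\ind \omega_2^{r + 1}$ is normalized, as in \cite{CG23, CG26}, to have determinant $\omega^{r + 1}$. No multiple of $p + 1$ lies in $[p + 4, 2p - 1] \cup [2p + 5, 3p]$, so Theorem~\ref{Intro theorem} contains \cite[Theorem 1.1]{CG26}.

The idea is that $\br{V}_{k, \cL}$ can be computed from any $G$-invariant norm on $V_{k, \cL}$, and that the period rings already carry such norms, namely the Gauss valuations $v_s$. So no lattice has to be described explicitly. For irrational $s$, the valuation of a period is $m + \alpha s$ for unique $m, \alpha \in \bQ$, and $\alpha$ determines how inertia acts on its leading term. This is explained in Section~\ref{Preliminaries}. In Section~\ref{Removing the logarithm}, we truncate the logarithm occurring in the periods of $V_{k, \cL}$ and obtain a three-term relation. In Section~\ref{Finding the leading term}, concavity of $s \mapsto v_s$ shows that the middle term of this relation is negligible, and comparing the other two terms gives $\alpha$. The theorem is deduced in Section~\ref{Reading off the reduction}.

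Several ingredients have earlier sources. Reading tame inertia characters from valuations goes back to Serre's treatment of formal groups \cite[\S 1]{Ser72}. We take the Gauss valuations from Fargues-Fontaine \cite{FF18}. Truncating the logarithm amounts to choosing an element in the top step of the filtration on Breuil's module \cite{Bre97}, which is also the starting point of \cite{BLL23}; Section~\ref{Finding the leading term} takes the place of the descent carried out there. The proof itself quotes only the standard facts recalled in Section~\ref{Preliminaries}, and no earlier computation of a reduction.

\section{Preliminaries}\label{Preliminaries}

We first recall the period rings of \cite{Fon94}. Let $\cO^\flat$ be the tilt of $\cO_{\Cp}$. Its valuation $v^\flat(a) = v_p(a^\sharp)$ is rational on non-zero elements. Choose $p^\flat \in \cO^\flat$ with $(p^\flat)^\sharp = p$, and put $A = W(\cO^\flat)[1/p]$ and $\xi = p - [p^\flat]$.
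\begin{itemize}
    \item $B_{\dR}^+$ is the $\xi$-adic completion of $A$.
    \item $B_{\cris}^+ = A_{\cris}[1/p]$, where $A_{\cris}$ is the $p$-adic completion of $W(\cO^\flat)[\xi^n/n! : n \geq 1]$. It is the subring of $B_{\dR}^+$ formed by the sums $\sum_{n \geq 0} a_n \xi^n/n!$ with $a_n \in A$ tending to $0$ $p$-adically. The Frobenius $\varphi$ is injective on it.
    \item $B_{\st}^+$ is the polynomial ring $B_{\cris}^+[\lambda]$, with $\varphi(\lambda) = p\lambda$ and $N = d/d\lambda$. It is embedded in $B_{\dR}^+$ by $\lambda = \log([p^\flat]/p) = -\sum_{i \geq 1} (\xi/p)^i/i$.
\end{itemize}
We write $A_E = A \otimes_{\Qp} E$, $B = B_{\cris}^+ \otimes_{\Qp} E$ and $\Fil^h = \xi^h B_{\dR}^+ \otimes_{\Qp} E$. The actions of $G$, $\varphi$ and $N$ are extended $E$-linearly.

Let $V = V_{k, \cL}$. By definition (see \cite[\S 1.1]{BLL23}), the space $D_{\st}(V^*) = \mathrm{Hom}_{E[G]}(V, B_{\st} \otimes_{\Qp} E)$ has a basis $e_1, e_2$ with
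\begin{equation}\label{Definition of D}
    \varphi(e_1) = p^{r/2 + 1} e_1, \qquad \varphi(e_2) = p^{r/2} e_2, \qquad N e_1 = e_2, \qquad N e_2 = 0.
\end{equation}
Its filtration jumps at $0$ and $r + 1$, and $e_1 + \cL e_2$ takes values in $\Fil^{r + 1}$. In particular, $\det V$ is the $(r + 1)$-th power of the cyclotomic character. Because the jumps are non-negative, $e_1$ and $e_2$ take values in $B_{\st}^+ \otimes_{\Qp} E$ (see \cite[\S 3]{Ber02} or \cite[\S 2.1]{Kis06}). Other sign conventions replace $\cL$ by $-\cL$, which makes no difference below.

Next, we recall the Gauss valuations. Fix a $\Qp$-basis $(b_j)$ of $E$ which is orthogonal, in the sense that $v_p(\sum x_j b_j) = \min v_p(x_j b_j)$ for all $x_j \in \Qp$. Every $f \in A_E$ has a unique expansion
\[
    f = \sum_j \sum_{n \gg -\infty} p^n b_j [a_{j, n}], \qquad a_{j, n} \in \cO^\flat.
\]
We call its non-zero terms the \emph{monomials} of $f$. The \emph{type} of a monomial $b[a]$, with $b \in E$, is the pair $(v_p(b), v^\flat(a)) \in \bQ^2$. For real $t > 0$, set
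\[
    v_t(f) = \min\{m + \alpha t : f \text{ has a monomial of type } (m, \alpha)\}.
\]
Only finitely many monomials have $m + \alpha t$ below a given bound, so the minimum exists for $f \neq 0$. On $A$, the function $v_t$ is a valuation \cite[\S 1.4]{FF18}, and on $A_E$ it is the tensor product of this valuation with $v_p$. Hence:
\begin{itemize}
    \item $v_t(f + f') \geq \min\{v_t(f), v_t(f')\}$,
    \item $v_t(ff') \geq v_t(f) + v_t(f')$, with equality if $f \in E$ or $f \in A$,
    \item $v_t(gf) = v_t(f)$ for $g \in G$, $\ v_t(\varphi(f)) = v_{pt}(f)$, and $v_t(f)$ is non-decreasing in $t$.
\end{itemize}

We have $v_t(\xi) = \min\{t, 1\}$. So if $t \geq 1/(p - 1)$, then $v_t(\xi^n/n!) \geq 0$ for all $n$, and $v_t$ extends by continuity to $B$ with the same three properties. The extension is finite on every $f \neq 0$. Indeed, for $t = 1$ this is the inclusion of $B_{\cris}^+$ in $B_{\max}^+$, the completion of $A$ for $v_1$ (see \cite[\S 1.10]{FF18}), and in general $v_t(f) \leq v_1(\varphi^n(f))$ once $p^n \geq t$.

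We need two lemmas. The first lets us replace a period by an element of $A_E$.

\begin{lemma}\label{Approximation}
    Let $h \geq 0$, let $w \in B \cap \Fil^h$ be non-zero, and let $1/(p - 1) \leq s \leq s'$. There is a $q \in A_E$ such that $v_t(w - \xi^h q) > v_t(w)$ for all $t \in [s, s']$. In particular, $v_t(w) = h \min\{t, 1\} + v_t(q)$ for these $t$.
\end{lemma}
\begin{proof}
    Write $w = \sum a_n \xi^n/n!$ with $a_n \in A_E$ tending to $0$. A sufficiently long partial sum $w_0$ satisfies $w - w_0 \in \Fil^h$ and $v_s(w - w_0) > v_{s'}(w)$. The first condition gives $w_0 \in A_E \cap \Fil^h = \xi^h A_E$. The second gives the required inequality, since $v_t$ is non-decreasing in $t$.
\end{proof}

The second concerns the inertia subgroup $I \subset G$. Recall that for $g \in I$, the element $\omega_2(g) \in \mathbb{F}_{p^2}^\times$ is the residue class of $g(p^{1/(p^2 - 1)})/p^{1/(p^2 - 1)}$, and that $\omega = \omega_2^{p + 1}$ on $I$. We view $\Fpbar$ inside $\cO^\flat$.

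\begin{lemma}\label{Inertia}
    Let $s > 1/(p - 1)$ be irrational and let $n \in \bZ$. If $y \in B$ satisfies $v_s(y) \in \bQ + \frac{n}{p^2 - 1}s$, then
    \[
        v_s\big(gy - [\omega_2(g)^n]y\big) > v_s(y) \quad \text{for all } g \in I.
    \]
\end{lemma}
\begin{proof}
    The operator $g - [\omega_2(g)^n]$ is additive and does not decrease $v_s$. By Lemma~\ref{Approximation} with $h = 0$, the element $y$ is a finite sum of monomials of valuation $v_s(y)$, plus an element of larger valuation. So we may assume that $y = b[a]$ is a monomial. As $s$ is irrational, $v^\flat(a) = n/(p^2 - 1)$, so $a^\sharp$ is a unit times $p^{n/(p^2 - 1)}$. Since $I$ acts trivially on the residue field, it follows that $g(a) = \omega_2(g)^n a \epsilon$ with $v^\flat(\epsilon - 1) > 0$. Thus $gy - [\omega_2(g)^n]y = [\omega_2(g)^n]([\epsilon] - 1)y$. Finally, $v_s([\epsilon] - 1) > 0$ because $[\epsilon] - 1 \in [\epsilon - 1] + pW(\cO^\flat)$.
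\end{proof}

\section{Removing the logarithm}\label{Removing the logarithm}

In this section and the next, we assume that $v_p(\cL) \leq -c_r$, and we put
\[
    h = r + 1, \qquad \ell = -\sum_{i = 1}^{r} \frac{(\xi/p)^i}{i} \in A, \qquad \delta = 1 + \frac{\varphi(\ell) - p\ell}{(1 - p)\cL} \in A_E.
\]
Note that $\lambda \equiv \ell \bmod \Fil^h$. The size of $\cL$ enters the proof only through the following lemma.

\begin{lemma}\label{Choice of s}
    There is an irrational number $s$ with $1/(p - 1) < s < 1$ such that
    \[
        hs < \frac{r}{2} + \frac{r}{2p} \qquad \text{and} \qquad v_s(\delta - 1) > 0.
    \]
\end{lemma}
\begin{proof}
    The first inequality says that $s < \sigma$, where $\sigma = \frac{p + 1}{2p} \cdot \frac{r}{r + 1}$. We have $1/(p - 1) \leq 1/4 < \sigma < 1$. For $1 \leq i \leq r$, we have $\sigma(i + 1) \geq \frac{p + 1}{2p}\, i$, and therefore
    \[
        1 - (1 - \sigma)i > \sigma(i + 1) - i \geq -\frac{p - 1}{2p}\, i.
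    \]
    Choose an irrational $s \in (1/(p - 1), \sigma)$ so close to $\sigma$ that $1 - (1 - s)i > -\frac{p - 1}{2p}\, i$ for all these $i$. Since $s < 1 < ps$, we have $v_s(\xi/p) = s - 1$ and $v_s(\varphi(\xi/p)) = 0$. So the $i$-th terms of $p\ell$ and $\varphi(\ell)$ have valuations $1 - (1 - s)i - v_p(i)$ and $-v_p(i)$, respectively. Both exceed $-c_r \geq v_p(\cL)$.
\end{proof}

Fix such an $s$ from now on. We also have $v_s(\varphi(\delta) - 1) = v_{ps}(\delta - 1) > 0$. Consequently, multiplication by $\delta$ or by $\varphi(\delta)$ preserves $v_s$.

Since $Ne_2 = 0$ and $V$ is irreducible, $e_2$ is a $G$-equivariant injection $V \hookrightarrow B$. We attach to each element of its image a solution of a three-term relation.

\begin{Proposition}\label{Three-term relation}
    For every non-zero $y \in e_2(V)$, there is a non-zero $w \in B \cap \Fil^h$ such that
    \begin{gather}
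        \varphi(w) - p^{r/2 + 1} w = p^{r/2}(1 - p)\cL \, \delta y, \label{First order} \\
        \delta \varphi^2(w) - p^{r/2}\big(p\delta + \varphi(\delta)\big)\varphi(w) + p^h \varphi(\delta) w = 0. \label{Second order}
    \end{gather}
\end{Proposition}
\begin{proof}
    Write $y = e_2(z)$ with $z \in V$, and put $x = e_1(z) - \lambda y$. By \eqref{Definition of D}, we have $Nx = 0$, so $x \in B$. We also have $\varphi(x) = p^{r/2 + 1}x$ and $\varphi(y) = p^{r/2}y$. Set
    \[
        w = x + (\cL + \ell)y \in B.
    \]
    Then $w \equiv x + (\cL + \lambda)y = (e_1 + \cL e_2)(z) \equiv 0 \bmod \Fil^h$. Moreover,
    \[
        \varphi(w) - p^{r/2 + 1}w = p^{r/2}\big(\cL + \varphi(\ell) - p\cL - p\ell\big)y,
    \]
    which is \eqref{First order}. As $\delta y \neq 0$, this shows that $w \neq 0$. If $w'$ denotes either side of \eqref{First order}, then the right side shows that $\delta \varphi(w') = p^{r/2}\varphi(\delta)w'$. Substituting the left side for $w'$ gives \eqref{Second order}.
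\end{proof}

\section{Finding the leading term}\label{Finding the leading term}

We now come to the main step.

\begin{Proposition}\label{Leading term}
    Every non-zero $y \in e_2(V)$ satisfies $v_s(y) \in \bQ + \dfrac{p^2 h}{p^2 - 1}\, s$.
\end{Proposition}
\begin{proof}
    Let $w$ be as in Proposition~\ref{Three-term relation}. Apply Lemma~\ref{Approximation} to $w$ on $[s, p^2 s]$ to get $q \in A_E$, and put $U(t) = v_t(q)$. The function $U$ is concave, being a minimum of affine functions. Since $s < 1 < ps$, we have
    \[
        v_s(w) = hs + U(s), \qquad v_s(\varphi(w)) = h + U(ps), \qquad v_s(\varphi^2(w)) = h + U(p^2 s).
    \]
    So, after division by $p^h$, the three terms in \eqref{Second order} have valuations
    \[
        U(p^2 s), \qquad \text{at least } r/2 + U(ps), \qquad hs + U(s).
    \]

    We claim that $r/2 + U(ps) > \min\{U(p^2 s), \, hs + U(s)\}$. Suppose not. Then $U(p^2 s) - U(ps) \geq r/2$. The interval $[ps, p^2 s]$ is $p$ times as long as $[s, ps]$, so concavity gives $U(ps) - U(s) \geq r/(2p)$. Using our supposition once more, we get
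    \[
        hs \geq \frac{r}{2} + U(ps) - U(s) \geq \frac{r}{2} + \frac{r}{2p},
    \]
    contrary to the choice of $s$. This proves the claim. As the three terms sum to $0$, the two outer ones must have the same valuation:
    \begin{equation}\label{Balance}
        U(p^2 s) = hs + U(s) < r/2 + U(ps).
    \end{equation}

    Let $(m, \alpha)$ and $(m', \alpha')$ be the types of monomials of $q$ attaining the minima $U(s)$ and $U(p^2 s)$, respectively. The equality in \eqref{Balance} reads $m' + p^2 \alpha' s = m + (h + \alpha)s$. Since $s$ is irrational,
    \[
        m' = m \qquad \text{and} \qquad p^2 \alpha' = h + \alpha.
    \]
    Because $m = m'$, minimality at $s$ gives $\alpha \leq \alpha'$, and minimality at $p^2 s$ gives $\alpha' \leq \alpha$. Hence $\alpha = \alpha' = h/(p^2 - 1)$, and
    \[
        v_s(w) = m + (h + \alpha)s = m + \frac{p^2 h}{p^2 - 1}\, s.
    \]
    The inequality in \eqref{Balance} says that $v_s(p^{r/2 + 1}w) < v_s(\varphi(w))$. So \eqref{First order} gives $v_s(y) = v_s(w) + 1 - v_p(\cL)$, and the proposition follows.
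\end{proof}

\section{Reading off the reduction}\label{Reading off the reduction}

It remains to combine Proposition~\ref{Leading term} with Lemma~\ref{Inertia}. This proves Theorem~\ref{Intro theorem}, which we restate.

\begin{theorem}\label{Main theorem}
    Suppose that $p \geq 5$, $r \geq 1$ and $p + 1 \nmid r + 1$. If $v_p(\cL) \leq -c_r$, and in particular if $v_p(\cL) \leq -r/2$, then $\br{V}_{k, \cL} \simeq \ind \omega_2^{r + 1}$.
\end{theorem}
\begin{proof}
    We first check that $c_r \leq r/2$. If $i \neq p$, then $v_p(i) \leq i/(2p)$: this is clear when $v_p(i) \leq 1$, and otherwise follows from $p^{e - 1} \geq 2e$ for $e \geq 2$. So the $i$-th term in the definition of $c_r$ is at most $i/2$. If the term $i = p$ occurs, then it equals $(p + 1)/2$, and this is at most $r/2$ because $r \neq p$.

    Now assume that $v_p(\cL) \leq -c_r$, and identify $V$ with $e_2(V) \subset B$. Then $v_s$ defines a $G$-invariant norm on $V$. Fix a non-zero $y_0 \in V$. The ball
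    \[
        T = \{y \in V : v_s(y) \geq v_s(y_0)\}
    \]
    is a $G$-stable $\cO_E$-lattice.

    Let $g \in I$, and put $\zeta = \omega_2(g)^h = \omega_2(g)^{p^2 h}$ and $P(X) = (X - [\zeta^p])(X - [\zeta]) \in \Zp[X]$. As $g$ fixes $[\zeta]$, we have $P(g) = (g - [\zeta^p])(g - [\zeta])$ on $B$. By Proposition~\ref{Leading term} and Lemma~\ref{Inertia},
    \[
        v_s(P(g)y) \geq v_s(gy - [\zeta]y) > v_s(y)
    \]
    for all non-zero $y \in V$. So $y_0 \notin P(g)T$, and by Nakayama's lemma $P(g)$ is not invertible on the reduction of $T$. In other words, one of $\zeta, \zeta^p$ is an eigenvalue of $g$ on $\br{V}_{k, \cL}$. The determinant of $g$ there is $\omega(g)^h = \zeta^{p + 1}$, so the two eigenvalues are $\zeta$ and $\zeta^p$. By the Brauer-Nesbitt theorem,
    \[
        \br{V}_{k, \cL}|_I \simeq \omega_2^h \oplus \omega_2^{ph}.
    \]

    Since $p + 1 \nmid h$, these two characters are distinct, and Frobenius interchanges them. So $\br{V}_{k, \cL}$ is induced from an extension of $\omega_2^h$ to $\mathrm{Gal}(\br{\bQ}_p/\bQ_{p^2})$. Exactly one such induced representation has determinant $\omega^h$, namely $\ind \omega_2^h$.
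\end{proof}

\begin{remark}
    We have $c_r \leq \frac{p - 1}{2p}\, r + \log_p r$. So for large weights, Theorem~\ref{Main theorem} improves both the bound $-r/2$ and the bound of \cite{BLL23} by an amount linear in $r$. We do not claim that $c_r$ is optimal. For $r \leq p - 1$, the weaker condition $v_p(\cL) < 1 - r/2$ suffices by \cite{CG23}. For large $r$, the work of Bergdall-Pollack \cite{BP24} and An \cite{An24} on $\cL$-invariants of modular forms suggests that the best coefficient of $r$ is $\frac{p - 1}{2(p + 1)}$.
\end{remark}

\begin{thebibliography}{BLL23}

\bibitem[An24]{An24}
J.~An, \emph{Slope distributions of $\mathcal{L}$-invariants for modular forms}, arXiv:2411.03278.

\bibitem[BLL23]{BLL23}
J.~Bergdall, B.~Levin and T.~Liu, \emph{Reductions of $2$-dimensional semi-stable representations with large $\mathcal{L}$-invariant}, J. Inst. Math. Jussieu \textbf{22} (2023); arXiv:2006.16294.

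\bibitem[BP24]{BP24}
J.~Bergdall and R.~Pollack, \emph{New phenomena arising from $\mathcal{L}$-invariants of modular forms}, arXiv:2407.17411.

\bibitem[Ber02]{Ber02}
L.~Berger, \emph{Repr\'esentations $p$-adiques et \'equations diff\'erentielles}, Invent. Math. \textbf{148} (2002), 219--284.

\bibitem[Bre97]{Bre97}
C.~Breuil, \emph{Repr\'esentations $p$-adiques semi-stables et transversalit\'e de Griffiths}, Math. Ann. \textbf{307} (1997), 191--224.

\bibitem[BM02]{BM02}
C.~Breuil and A.~M\'ezard, \emph{Multiplicit\'es modulaires et repr\'esentations de $\mathrm{GL}_2(\Zp)$ et de $\mathrm{Gal}(\br{\bQ}_p/\Qp)$ en $\ell = p$}, Duke Math. J. \textbf{115} (2002), 205--310.

\bibitem[CG23]{CG23}
A.~Chitrao and E.~Ghate, \emph{Reductions of semi-stable representations using the Iwahori mod $p$ Local Langlands Correspondence}, arXiv:2311.03740.

\bibitem[CG26]{CG26}
A.~Chitrao and E.~Ghate, \emph{Reduction mod $p$ of semi-stable representations of some super-Breuil weights}, arXiv:2604.16867.

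\bibitem[FF18]{FF18}
L.~Fargues and J.-M.~Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque \textbf{406} (2018).

\bibitem[Fon94]{Fon94}
J.-M.~Fontaine, \emph{Le corps des p\'eriodes $p$-adiques}, Ast\'erisque \textbf{223} (1994), 59--111.

\bibitem[GP19]{GP19}
L.~Guerberoff and C.~Park, \emph{Semistable deformation rings in even Hodge-Tate weights}, Pacific J. Math. \textbf{298} (2019), 299--374.

\bibitem[Kis06]{Kis06}
M.~Kisin, \emph{Crystalline representations and $F$-crystals}, in Algebraic geometry and number theory, Progr. Math. \textbf{253}, Birkh\"auser, 2006, 459--496.

\bibitem[Ser72]{Ser72}
J.-P.~Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\end{thebibliography}

\end{document}
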